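\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\Nt}{{\mathcal N}}
\newcommand{\Dom}{{\mathcal D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Density of non-trapping obstacles]
{Density of non-trapping obstacles and the rate of convergence to free waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the length of the reflected rays controls the rate at which waves outside a non-trapping Dirichlet obstacle become free. For star-shaped obstacles in odd dimensions a uniform exponential rate is classical. We prove that in dimension $n\ge 3$ every obstacle, however strongly trapping, is a limit of smooth non-trapping obstacles which delay every ray by an arbitrarily small time. The resolvents and the resonances converge, and for odd $n$ the solutions converge uniformly for all time. Hence the length of the rays gives no rate at all. We also construct a single non-trapping obstacle, smooth except at one point, with arbitrarily slow local energy decay. In the plane the density theorem is false, but the length of the rays still gives no uniform resolvent estimate.
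\end{abstract}

\maketitle

\section{Introduction}

We study the long time behavior of solutions to the mixed problem
\begin{align}
\label{eq}
& (\pa_t^2-\Delta)u(t,x)=0, & (t,x)\in \R\times\Omega,\\
\label{dc}
& u(t,x)=0, & (t,x)\in \R\times\pa\Omega,\\
\label{id}
& u(0,x)=f_0(x),\ (\pa_t u)(0,x)=f_1(x), & x\in\Omega,
\end{align}
where $\Omega=\R^n\setminus\overline{\Ob}$. We write $B_r(y)$ for the open ball with center $y$ and radius $r$, and $B_r=B_r(0)$. By an \emph{obstacle} we mean a nonempty open set $\Ob$ with $C^\infty$ boundary such that $\overline{\Ob}\subset B_1$ and $\Omega$ is connected. Its unit normal pointing into $\Omega$ is denoted by $\nu$.

Functions on $\Omega$ are always extended by zero. For $\vec f=(f_0,f_1)$ we put
$$
\|\vec f\|_{E(Y)}^2=\int_Y\left(|\nabla f_0|^2+|f_1|^2\right)dx,
\qquad \|\vec f\|_E=\|\vec f\|_{E(\R^n)},
$$
and $\Hi_D(Y)$ is the completion of $(C_0^\infty(Y))^2$ in this norm. Let $U(t)$ be the unitary group on $\Hi_D(\Omega)$ defined by \eqref{eq}--\eqref{id}, and let $U_0(t)$ be the free group on $\Hi_D(\R^n)$.

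Suppose for the moment that $n\ge3$ is odd. Each $\vec f\in\Hi_D(\Omega)$ has unique scattering data $\vec f_+\in\Hi_D(\R^n)$, characterized by $\|U(t)\vec f-U_0(t)\vec f_+\|_E\to0$ as $t\to\infty$ (see Lax--Phillips \cite{LP}). For a non-trapping obstacle, Katayama--Kubo \cite{KK} proved that the convergence is exponential. In particular, there is $\mu>0$ such that
\begin{equation}\label{rate}
\begin{split}
\|U(t)\vec f-U_0(t)\vec f_+\|_{H^1(\Omega)\times L^2(\Omega)}&\le Ce^{-\mu t},\\
|\pa_x^\alpha\vec f_+(x)|&\le C_\alpha e^{-2\mu|x|}
\end{split}
\end{equation}
for $t\ge0$ and $\vec f\in(C_0^\infty(\Omega\cap B_2))^2$, with $C$ and $C_\alpha$ depending on $\vec f$. The exponent $\mu$ is inherited from the local energy decay and is not explicit. It cannot exceed the distance $\gamma(\Ob)$ from the resonances to the real axis (see Section~\ref{S4}).

For star-shaped obstacles this distance is bounded below independently of the shape. Following Morawetz \cite{Mor}, Ralston \cite{Ral78} proved that
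\begin{equation}\label{Ralston}
x\cdot\nu\ge0\ \text{ on }\pa\Ob\quad\Longrightarrow\quad\gamma(\Ob)\ge1
\end{equation}
(see also Fern\'andez--Lavine \cite{FL} and Hintz--Zworski \cite{HZ}). Chandler-Wilde--Monk \cite{CM} obtained resolvent bounds for this class which are uniform in the obstacle and valid at all frequencies. None of these bounds depends on the curvature or on the fine structure of the boundary.

For general obstacles, Lax and Phillips proposed that the decay is governed by the time which reflected rays spend near the obstacle. Qualitatively this is true. Arbitrarily long rays exclude uniform decay (Ralston \cite{Ral69}), and non-trapping implies exponential decay (Morawetz--Ralston--Strauss \cite{MRS}, Melrose--Sj\"ostrand \cite{MS}, Melrose \cite{Mel}). It is also true quantitatively at high frequency. Galkowski--Spence--Wunsch \cite{GSW} showed that, in the absence of tangencies of infinite order, the cut-off resolvent at frequency $k\ge k_0(\Ob)$ is at most a universal multiple of $L/k$, where $L$ is the length of the longest ray in a ball containing the cut-off.

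This leaves the question whether $L$ controls the rate itself. In other words, does \eqref{Ralston} extend to non-trapping obstacles, with a lower bound depending only on $L$? We believe that the expectation of such a bound goes back to Ralston, although we cannot point to a precise statement. We shall see that there is no such bound, and that short rays impose no restriction whatever on the possible limits of obstacles.

To state the results we need some notation. A \emph{ray} is a Lipschitz curve $x(t)$ in $\overline\Omega$ with $|\dot x|=1$ almost everywhere and $\ddot x=\nu(x)\,m$, where $m$ is a nonnegative Radon measure carried by $\{t;\,x(t)\in\pa\Omega\}$. This class contains the ordinary reflected rays and the generalized rays of \cite{MS} (see Section~\ref{S2}). We define the \emph{delay} of $\Ob$ by
\begin{equation}\label{delay}
D(\Ob)=\sup\left\{t_2-t_1-\bigl[x(t)\cdot\dot x(t)\bigr]_{t_1}^{t_2}\right\},
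\end{equation}
where the supremum is taken over all rays and all points of continuity $t_1<t_2$ of $\dot x$. The expression in braces equals $-\int_{t_1}^{t_2}x\cdot\nu\,dm$. Therefore $D(\Ob)=0$ exactly when the hypothesis of \eqref{Ralston} holds. In general, no ray stays in $B_R$ longer than $2R+D(\Ob)$, so that $\Ob$ is non-trapping if $D(\Ob)<\infty$. For $\ve>0$ we set
$$
\Nt_\ve=\left\{\Ob;\ D(\Ob)\le\ve,\ \overline{\Ob}\text{ is diffeomorphic to a closed ball}\right\}.
$$

For a compact set $K\subset\overline{B_1}$, we regard $X_K=H_0^1(\R^n\setminus K)$ as a closed subspace of $H^1(\R^n)$, and we let $H_K\ge0$ be the Dirichlet Laplacian in $\R^n\setminus K$. Functions of $H_K$ act on $L^2(\R^n)$ by restriction and extension by zero. The resolvent $R_K(\lambda)=(H_K-\lambda^2)^{-1}$, $\Ima\lambda>0$, continues meromorphically to $\Lambda$ as an operator from $L^2_{\rm comp}$ to $H^1_{\rm loc}$. Here $\Lambda=\C$ for odd $n$, and $\Lambda$ is the Riemann surface of the logarithm for even $n$. The poles are the \emph{resonances}, and $\Res(K)$ is the set of them. When $K=\overline\Ob$, we write $\Ob$ in place of $K$ in this notation.

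We write $K_j\to K$ if $X_{K_j}$ converges to $X_K$ in the sense of Mosco \cite{Mos}, that is, if
\begin{itemize}
\item[(M1)] every $v\in X_K$ is the limit in $H^1$ of some $v_j\in X_{K_j}$;
\item[(M2)] if $v_j\in X_{K_j}$, then every weak limit in $H^1$ of a subsequence of $\{v_j\}$ belongs to $X_K$.
\end{itemize}

Our main theorem says that $\Nt_\ve$ is dense for every $\ve>0$.

\begin{theorem}\label{dense}
Let $n\ge3$, and let $K\subset B_1$ be any compact set. Then there are obstacles $\Ob_j\in\Nt_{1/j}$ with $\overline{\Ob_j}\to K$. They have the following properties.
\begin{itemize}
\item[(i)] For every $a>1$, $R_{\Ob_j}(\lambda)\to R_K(\lambda)$ in the norm of operators from $L^2(B_a)$ to $H^1(B_a)$, uniformly on compact subsets of $\Lambda\setminus\Res(K)$. A point of $\Lambda$ belongs to $\Res(K)$ if and only if it is a limit of points $\lambda_j\in\Res(\Ob_j)$.
\item[(ii)] Suppose that $n$ is odd and that $K=\overline\Ob$ for an obstacle $\Ob$. Let $\Omega_j$ and $U_j(t)$ be the exterior and the group of $\Ob_j$. Then every $\vec f\in\Hi_D(\Omega)$ is a limit in the energy norm of data $\vec f^{\,j}\in\Hi_D(\Omega_j)$, and for any such data we have
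\begin{equation}\label{alltime}
\sup_{t\in\R}\|U_j(t)\vec f^{\,j}-U(t)\vec f\|_E\to0,
\qquad \|\vec f^{\,j}_+-\vec f_+\|_E\to0.
\end{equation}
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{S3}. Each $\Ob_j$ is a small ball carrying many radial spines, which swell slightly where they cross $K$. Waves do not see the thin parts of the spines, and they see the swollen parts as a solid body. This fading and solidifying of Dirichlet sets is due to Rauch--Taylor \cite{RT1, RT2}. The new point is that the transition can be made so gently that \emph{every} ray escapes on time. We prove this with an escape function linear in the velocity, as in Strauss \cite{Str} and \cite{MRS}.

Theorem~\ref{dense} answers the question above. Let $k_*>0$ be such that $k_*^2$ is the first Dirichlet eigenvalue of $B_1$; thus $k_*=\pi$ for $n=3$.

\begin{theorem}\label{norate}
Let $n\ge3$ be odd, and let $\ve>0$.
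\begin{itemize}
\item[(i)] A real number $k$ lies in the closure of $\bigcup_{\Ob\in\Nt_\ve}\Res(\Ob)$ if and only if $|k|\ge k_*$. In particular $\inf_{\Ob\in\Nt_\ve}\gamma(\Ob)=0$, and there is no $\mu>0$ for which \eqref{rate} holds for all $\Ob\in\Nt_\ve$, even with constants depending on $\Ob$.
\item[(ii)] For every $T>0$ there are $\Ob\in\Nt_\ve$ and $\vec f\in(C_0^\infty(\Omega\cap B_1))^2$ such that
$$
\sup_{t\ge T}\|U(t)\vec f-U_0(t)\vec f_+\|_E>\|\vec f\|_E.
$$
\end{itemize}
\end{theorem}

Thus the best lower bound for $\gamma(\Ob)$ under the condition $D(\Ob)\le\ve$ is at least $1$ for $\ve=0$, and it is $0$ for every $\ve>0$. Resonances approaching a fixed real point are familiar for Helmholtz resonators (Beale \cite{Bea}), but those obstacles are trapping.

If we allow one singular boundary point, then even the qualitative link between rays and decay is lost. Note that rays and the delay make sense as soon as the normal $\nu$ is defined everywhere.

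\begin{theorem}\label{single}
Let $n\ge3$ and $\ve>0$, and let $p$ be a positive function on $[0,\infty)$ tending to zero at infinity. Then there is an open set $\Ob$, with $\overline\Ob\subset B_1$ and connected exterior, having the following properties.
\begin{itemize}
\item[(i)] $\pa\Ob$ is smooth except at one point, where it still has a tangent plane, and $D(\Ob)\le\ve$.
\item[(ii)] For $f_0=0$ and some compactly supported $f_1\in\bigcap_{l\ge1}\Dom(H_\Ob^l)$, the solution to \eqref{eq}--\eqref{id} satisfies
$$
\limsup_{t\to\infty}\ p(t)^{-1}\|\pa_tu(t)\|_{L^2(B_1)}=\infty.
$$
\end{itemize}
\end{theorem}

By contrast, outside any smooth obstacle the local energy of such solutions decays faster than every power of $1/\log t$ (Burq \cite{Bur}). Chandler-Wilde--Sadeghi \cite{CS} obtained arbitrarily fast growth of the resolvent from an accumulating sequence of Helmholtz resonators. We also accumulate cavities, but ours trap no ray.

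Our last result shows that the assumption $n\ge3$ in Theorem~\ref{dense} is necessary, and that the length of the rays nevertheless fails to give a uniform estimate in the plane. We write $\|R_\Ob(k)\|$ for the operator norm on $L^2(B_2)$.

\begin{theorem}\label{plane}
Let $n=2$.
\begin{itemize}
\item[(i)] For each compact interval $I\subset(0,\infty)$, $\|R_\Ob(k)\|$ is bounded uniformly for $k\in I$ and all non-trapping obstacles $\Ob$. In particular, the circle $\pa B_{1/2}$ is not a limit of non-trapping obstacles.
\item[(ii)] For every $\ve>0$ there are $c>0$, $\Ob_j\in\Nt_\ve$ and $k_j\to\infty$ such that $\|R_{\Ob_j}(k_j)\|\ge e^{ck_j}$.
\end{itemize}
\end{theorem}

Part (ii) rests on a different mechanism, namely the bound state of a curved waveguide found by Exner--\v Seba \cite{ES} and Goldstone--Jaffe \cite{GJ}. Theorems~\ref{norate}, \ref{single} and \ref{plane} are proved in Sections~\ref{S4}, \ref{S5} and \ref{S6}. None of our families of obstacles is uniformly Lipschitz, and we do not know whether $L$ controls the rate under such an additional assumption.

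\section{Preliminaries}\label{S2}

We first explain why a generalized bicharacteristic $(x(t),\xi(t))$, with $\dot x=\xi$ and $|\xi|=1$, projects to a ray. By \cite[Definition 24.3.7]{Hor}, $\xi$ jumps by a positive multiple of $\nu$ at countably many times. At all other times it is differentiable, and $\dot\xi$ is zero or, at gliding points, a bounded nonnegative multiple of $\nu$. Hence $e\cdot\xi$ is locally nondecreasing whenever $e\cdot\nu>0$. It follows that $\xi$ has locally bounded variation and no singular continuous part, and so $\dot\xi=\nu\,m$ with $m\ge0$.

For a vector field $W$ we write $\pa_\xi W=(\xi\cdot\nabla)W$.

\begin{lemma}\label{escape}
Let $0<\delta\le1/2$. Suppose that $W$ is a smooth vector field on $\overline\Omega$, vanishing outside $B_1$, such that
\begin{equation}\label{adm}
|W|\le\delta,\qquad \xi\cdot\pa_\xi W\ge-\delta\quad\text{for all }\xi\in S^{n-1},
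\end{equation}
and $(x+W)\cdot\nu\ge0$ on $\pa\Omega$. Then $D(\Ob)\le8\delta$.
\end{lemma}

\begin{proof}
Put $Z=x+W$. Along a ray we have
\begin{equation}\label{dZ}
d\bigl(Z(x)\cdot\dot x\bigr)=(1+\dot x\cdot\pa_{\dot x}W)\,dt+Z\cdot\nu\,dm.
\end{equation}
Therefore
\begin{equation}\label{mono}
\bigl[Z(x)\cdot\dot x\bigr]_{t_1}^{t_2}\ge t_2-t_1-\delta\,\bigl|\{t\in[t_1,t_2];\,x(t)\in B_1\}\bigr|.
\end{equation}
If $x(t_1),x(t_2)\in B_1$, this gives $t_2-t_1\le2(1+\delta)/(1-\delta)\le6$. So the last term in \eqref{mono} is always at most $6\delta$ in size. Replacing $Z$ by $x$ on the left costs at most $2\delta$.
\end{proof}

The rest of this section collects consequences of the convergence $K_j\to K$. The arguments are of a standard kind (compare \cite{RT1} and \cite[Chapter 4]{DZ}), but we give them because the sets are arbitrary.

Conditions (M1) and (M2) together are equivalent to the strong convergence of the orthogonal projections onto $X_{K_j}$, for any equivalent inner product on $H^1(\R^n)$. In particular the convergence is defined by a pseudometric, and diagonal arguments are allowed. If $K_j$ decreases to $K$, then clearly $K_j\to K$.

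Let $R_0(\lambda)$ be the free resolvent. For $\kappa>0$, let $\Pi_K$ be the orthogonal projection onto $X_K$ for the form $\|\nabla v\|_{L^2}^2+\kappa^2\|v\|_{L^2}^2$. The weak formulation of the Dirichlet problem gives
\begin{equation}\label{proj}
R_K(i\kappa)=\Pi_KR_0(i\kappa).
\end{equation}
Hence $K_j\to K$ implies that $R_{K_j}(i\kappa)\to R_K(i\kappa)$ strongly from $L^2$ to $H^1$.

We fix real $\chi_0,\chi_1,\chi_2\in C_0^\infty(B_2)$ with $\chi_0=1$ near $\overline{B_1}$ and $\chi_{l+1}=1$ near $\supp\chi_l$. A nonzero $v\in H^1_{\rm loc}(\R^n)$ is a \emph{resonant state} for $(K,\lambda)$ if $\chi_2v\in X_K$, $(\Delta+\lambda^2)v=0$ outside $K$, and
\begin{equation}\label{out}
(1-\chi_1)v=R_0(\lambda)[\Delta,\chi_1]v.
\end{equation}
By \eqref{out}, such a $v$ cannot vanish identically in $B_2$.

\begin{lemma}\label{states}
Let $n\ge2$.
\begin{itemize}
\item[(i)] We have $\lambda\in\Res(K)$ if and only if there is a resonant state for $(K,\lambda)$. In that case $\lambda$ is a pole of $R_K$ regarded as an operator on $L^2(B_2)$.
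\item[(ii)] Let $v_j$ be resonant states for $(K_j,\lambda_j)$ with $\|v_j\|_{L^2(B_2)}=1$ and $\lambda_j\to\lambda\in\Lambda$. Then a subsequence converges weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$, and in $C^\infty(\{|x|>1\})$, to a function $v$ satisfying \eqref{out}. If $K_j\to K$, then $v$ is a resonant state for $(K,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For compactly supported $f$, analytic continuation gives
$$
(1-\chi_1)R_K(z)f=R_0(z)\bigl((1-\chi_1)f+[\Delta,\chi_1]R_K(z)f\bigr).
$$
So the leading Laurent coefficient of $R_K(z)f$ at a pole is a resonant state.

Conversely, given a resonant state $v$, put
$$
v_z=\chi_1v+(1-\chi_0)R_0(z)[\Delta,\chi_1]v,
$$
and let $f_z=(-\Delta-z^2)v_z$ outside $K$. Then $f_z$ is holomorphic with values in $L^2(B_2)$, $f_\lambda=0$, and $v_\lambda=v$. We have $v_z=R_K(z)f_z$ for $\Ima z>0$, and hence for all $z$. Therefore $R_K$ has a pole at $\lambda$ as an operator on $L^2(B_2)$.

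(ii) Testing the equation with $\chi_2^2\overline{v_j}$, we get
$$
\|\nabla(\chi_2v_j)\|_{L^2}^2=\Rea(\lambda_j^2)\|\chi_2v_j\|_{L^2}^2+\|v_j\nabla\chi_2\|_{L^2}^2.
$$
Together with \eqref{out}, this bounds $v_j$ in $H^1_{\rm loc}$. The first assertion follows by compactness and interior regularity. If $K_j\to K$, then (M2) gives $\chi_2v\in X_K$. By (M1) and a cut-off, each $\varphi\in C_0^\infty(\R^n\setminus K)$ is a limit in $H^1$ of functions $\varphi_j\in X_{K_j}$ supported in a fixed ball. Testing the equation for $v_j$ with $\varphi_j$, we obtain the equation for $v$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $n\ge2$ and $K_j\to K$. Then assertion {\rm (i)} of Theorem~\ref{dense} holds with $K_j$ in place of $\Ob_j$.
\end{lemma}

\begin{proof}
We may assume $a\ge2$. On $L^2(B_a)$ we define
\begin{align*}
Q_K(\lambda)&=(1-\chi_0)R_0(\lambda)(1-\chi_1)+\chi_2R_K(i\kappa)\chi_1,\\
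T_K(\lambda)&=[\Delta,\chi_0]R_0(\lambda)(1-\chi_1)
-\bigl((\lambda^2+\kappa^2)\chi_2+[\Delta,\chi_2]\bigr)R_K(i\kappa)\chi_1.
\end{align*}
A direct computation gives $Q_K(\lambda)=R_K(\lambda)(I+T_K(\lambda))$ for $\Ima\lambda>0$. Since $R_0(i\kappa)\chi_1$ is compact from $L^2$ to $H^1$, \eqref{proj} shows that $T_K(\lambda)$ is compact on $L^2(B_a)$. For the same reason, $R_{K_j}(i\kappa)\chi_1\to R_K(i\kappa)\chi_1$ in norm from $L^2$ to $H^1$. Thus $Q_{K_j}\to Q_K$ and $T_{K_j}\to T_K$ in norm, locally uniformly on $\Lambda$.

We have $\|T_K(i\kappa)\|\le C/\kappa$, and we fix $\kappa>C$. By the analytic Fredholm theorem, $I+T_K(\lambda)$ is invertible outside a discrete set $\Lambda'$. Hence $R_{K_j}\to R_K$ locally uniformly on $\Lambda\setminus\Lambda'$.

By Lemma~\ref{states}, resonances of $K_j$ can accumulate only at points of $\Res(K)$. So the maximum principle extends the convergence across $\Lambda'\setminus\Res(K)$. Finally, if infinitely many $R_{K_j}$ are holomorphic in a fixed disc around $\lambda$, then Cauchy's formula shows that $R_K$ is holomorphic at $\lambda$. This proves the statement about resonances.
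\end{proof}

\begin{lemma}\label{evolution}
Let $n\ge3$ be odd, and let $\Ob_j$, $\Ob$ be obstacles with $\overline{\Ob_j}\to\overline\Ob$. Then assertion {\rm (ii)} of Theorem~\ref{dense} holds.
\end{lemma}

\begin{proof}
Write $H_j=H_{\Ob_j}$, $H=H_\Ob$ and $G_j=R_{\Ob_j}(i)$. If $F$ is continuous and compactly supported on $[0,\infty)$, then $F(H_j)=G_j\widetilde F(G_j)$, where $\widetilde F(z)=z^{-1}F(z^{-1}-1)$ is continuous on $[0,1]$. Approximating $\widetilde F$ by polynomials, we see that $F(H_j)g\to F(H)g$ in $H^1$ for all $g\in L^2$.

The data $\vec f=(\psi(H)g_0,\psi(H)g_1)$, with $\psi\in C_0^\infty(\R)$ and $g_0,g_1\in L^2$, are dense in $\Hi_D(\Omega)$. For these, put $\vec f^{\,j}=(\psi(H_j)g_0,\psi(H_j)g_1)$. Then $U_j(t)\vec f^{\,j}$ is Lipschitz in $t$ uniformly in $j$, and it converges to $U(t)\vec f$ for each $t$. By density and energy conservation, every $\vec f\in\Hi_D(\Omega)$ has an approximating sequence, and for any such sequence $U_j(t)\vec f^{\,j}\to U(t)\vec f$ uniformly on bounded time intervals.

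Given $\delta>0$, choose $\vec\varphi\in(C_0^\infty(\R^n))^2$ with $\|\vec\varphi-\vec f_+\|_E<\delta$. By the Huygens principle, we can choose $T$ such that $U_0(t)\vec\varphi=0$ in $B_2$ for $t\ge T$ and $\|U(T)\vec f-U_0(T)\vec\varphi\|_E<2\delta$. For $t\ge T$, $U_0(t)\vec\varphi$ solves the mixed problem for every obstacle. Hence, for large $j$, energy conservation gives
$$
\|U(t)\vec f-U_0(t)\vec\varphi\|_E<2\delta,\qquad
\|U_j(t)\vec f^{\,j}-U_0(t)\vec\varphi\|_E<2\delta
$$
for all $t\ge T$. Letting $t\to\infty$, we also get $\|\vec f^{\,j}_+-\vec\varphi\|_E\le2\delta$. Negative times are treated in the same way, and \eqref{alltime} follows.
\end{proof}

\begin{lemma}\label{quasi}
Let $K_j\to K$. Suppose that a ball $B$ is a component of $\R^n\setminus K$, and let $k^2$ be its first Dirichlet eigenvalue. Let $V$ be an open neighborhood of $\overline B$. Then for large $j$ there are $w_j\in\Dom(H_{K_j})$, compactly supported in $V$, with $\|w_j\|_{L^2}=1$ and $\|(H_{K_j}-k^2)w_j\|_{L^2}\to0$.
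\end{lemma}

\begin{proof}
Let $e$ be the normalized first eigenfunction of $B$, so that $H_Ke=k^2e$. Then $v_j=(1+k^2)R_{K_j}(i)e$ converges to $e$ in $H^1$, and
$$
(H_{K_j}-k^2)v_j=(1+k^2)(e-v_j)\quad\text{outside }K_j.
$$
Take $\chi\in C_0^\infty(V)$ with $\chi=1$ near $\overline B$. Since $[\Delta,\chi]v_j\to0$ in $L^2$, it suffices to normalize $\chi v_j$.
\end{proof}

\section{Proof of Theorem \ref{dense}}\label{S3}

We prove a localized form of the theorem, which will be used again in Section~\ref{S5}.

\begin{proposition}\label{spines}
Let $n\ge3$ and $0<b<1$. Let $K\subset B_1\setminus B_b$ be compact, and let $V$ be an open set, with $\overline V\subset B_1$, which contains
$$
K^*=\{r\,x/|x|;\ x\in K,\ b\le r\le|x|\}.
$$
Then there are obstacles $\Ob_j$ and vector fields $W_j\in C_0^\infty(V)$ such that
\begin{itemize}
\item[(a)] $B_b\subset\Ob_j\subset B_b\cup V$, and $\overline{\Ob_j}$ is diffeomorphic to a closed ball;
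\item[(b)] $x\cdot W_j=0$, and $W_j$ satisfies \eqref{adm} on $\R^n$ with $\delta=\delta_j\to0$;
\item[(c)] $(x+W_j)\cdot\nu>0$ on $\pa\Ob_j$;
\item[(d)] $\overline{\Ob_j}\to K\cup\overline{B_b}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $K$ is nonempty. Let $\eta>0$ be small, and put $h=\eta^n$. Constants $C$ are independent of $\eta$. We write $x=r\omega$ with $\omega\in S^{n-1}$, and $\nabla_S$ denotes the gradient on the sphere.

\smallskip
\emph{Step 1: the spines.}
Choose a maximal set $\{\omega_i\}\subset S^{n-1}$ with mutual geodesic distances at least $2h$, and let $\theta_i(\omega)$ be the geodesic distance from $\omega$ to $\omega_i$. The caps $\{\theta_i<h\}$ are disjoint, and the caps $\{\theta_i<2h\}$ cover the sphere with bounded overlap. Put
$$
I_i=\{r\ge b;\ \dist(r\omega_i,K)\le2\eta\}.
$$
We keep only the indices $i$ with $I_i\ne\emptyset$, and we set $r_i=\max I_i$. The set
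$$
V_\eta=\bigcup_i\{r\omega;\ b-\eta\le r\le r_i+\eta,\ \theta_i(\omega)\le h\}
$$
lies within distance $C\eta$ of $K^*$. So $V_\eta\subset V\subset B_1$ for small $\eta$.

Since $n\ge3$, a finite union of segments has zero capacity. Hence there is $\psi_\eta\in C_0^\infty(\R^n)$ with $\|\psi_\eta\|_{H^1}\le\eta$ which equals $1$ near all the segments $\{r\omega_i;\,b\le r\le r_i\}$. We fix $\alpha\in(0,h\eta^2)$ so small that
\begin{equation}\label{thin}
\psi_\eta=1\ \text{ near }\ \bigcup_i\{r\omega;\ b\le r\le r_i,\ \theta_i(\omega)\le\alpha\}.
\end{equation}
Now we define
\begin{align*}
a_i(r)&=\max\bigl\{\alpha,\ h\eta\,(\eta-\dist(r,I_i))\bigr\},\\
\Sigma_\eta&=\overline{B_b}\cup\bigcup_i\{r\omega;\ b\le r\le r_i,\ \theta_i(\omega)\le a_i(r)\}.
\end{align*}
The set $\Sigma_\eta$ is compact, $a_i=h\eta^2$ on $I_i$, and
\begin{equation}\label{slope}
\alpha\le a_i\le h\eta^2,\qquad |a_i(r)-a_i(r')|\le h\eta\,|r-r'|.
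\end{equation}
Thus the slope $h\eta$ of a spine is much smaller than the spacing $h$ of the spines.

\smallskip
\emph{Step 2: $\Sigma_\eta\to K':=K\cup\overline{B_b}$ as $\eta\to0$.}
Let $\varphi\in C_0^\infty(\R^n\setminus K')$. A point of the $i$-th spine with $a_i(r)>\alpha$ is within distance $4\eta$ of $K$. So, for small $\eta$, \eqref{thin} gives $(1-\psi_\eta)\varphi\in C_0^\infty(\R^n\setminus\Sigma_\eta)$. These functions tend to $\varphi$ in $H^1$, and (M1) follows by density.

For (M2), let $K^\eta=\{x;\,\dist(x,K)<\eta\}$. We claim that
\begin{equation}\label{solid}
\|v\|_{L^2(K^\eta)}\le C\eta\,\|\nabla v\|_{L^2(\R^n)},\qquad v\in X_{\Sigma_\eta}.
\end{equation}
We may assume $v\in C_0^\infty(\R^n\setminus\Sigma_\eta)$. Fix $r\in(b,1)$. If $r\omega\in K^\eta$ and $\theta_i(\omega)<2h$, then $r\in I_i$ because $2h\le\eta$. So the caps $A_i=\{\theta_i<2h\}$ with $r\in I_i$ cover $\{\omega;\,r\omega\in K^\eta\}$.

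For such $i$, the function $w(\omega)=v(r\omega)$ vanishes on $A_i'=\{\theta_i\le h\eta^2\}$. Its mean $w_0$ over $A_i$ therefore satisfies $|A_i'|\,|w_0|^2\le\int_{A_i}|w-w_0|^2$. The Poincar\'e inequality on $A_i$ yields
$$
\int_{A_i}|w|^2\le\Bigl(1+\frac{|A_i|}{|A_i'|}\Bigr)\int_{A_i}|w-w_0|^2
\le C\eta^{-2(n-1)}h^2\int_{A_i}|\nabla_Sw|^2.
$$
Here $\eta^{-2(n-1)}h^2=\eta^2$. Summing over $i$ and integrating in $r$, we obtain \eqref{solid}.

Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ near $K$, $\zeta=1$ outside $K^\eta$, and $|\nabla\zeta|\le C/\eta$. For $v\in X_{\Sigma_\eta}$ we have $\zeta v\in X_{K'}$, and \eqref{solid} gives
$$
\|\zeta v\|_{H^1}\le C\|v\|_{H^1},\qquad \|v-\zeta v\|_{L^2}\le C\eta\,\|v\|_{H^1}.
$$
Since $X_{K'}$ is weakly closed, (M2) follows.

\smallskip
\emph{Step 3: the escape field.}
Choose a smooth function $\beta$ on $[0,\pi]$ which is linear near $0$ with $\beta(0)=0$, is supported in $[0,h)$, and satisfies
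$$
0\le\beta\le h\eta,\qquad \beta=h\eta\ \text{ on }[\alpha,h/2],\qquad \beta'\ge-3\eta.
$$
We need no upper bound for $\beta'$, and this is why $\alpha$ may be arbitrarily small. The fields $Y_i=\beta(\theta_i)\nabla_S\theta_i$ are smooth on $S^{n-1}$ and have disjoint supports. If $g_S$ is the round metric, the covariant derivative of $Y_i$ is the symmetric form
$$
\nabla_SY_i=\beta'(\theta_i)\,d\theta_i^2+\beta(\theta_i)\cot\theta_i\,(g_S-d\theta_i^2)\ \ge\ -3\eta\,g_S.
$$
Choose $\sigma_i\in C_0^\infty((b-\eta,r_i+\eta))$ with $0\le\sigma_i\le1$, $\sigma_i=1$ on $[b,r_i]$, and $|\sigma_i'|\le2/\eta$. We set
$$
W(r\omega)=r\sum_i\sigma_i(r)Y_i(\omega).
$$
Then $\supp W\subset V_\eta$, $x\cdot W=0$ and $|W|\le h\eta$.

Write a unit vector as $\xi=\xi_0\omega+\xi'$ with $\xi'\perp\omega$. The Euclidean derivative of $Y_i$ along $\xi'$ has normal part $-(Y_i\cdot\xi')\omega$. Hence, over the $i$-th cap,
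\begin{align*}
\xi\cdot\pa_\xi W
&=\xi_0(r\sigma_i)'\,Y_i\cdot\xi'+\sigma_i\,\nabla_SY_i(\xi',\xi')-\sigma_i\,\xi_0\,Y_i\cdot\xi'\\
&=r\sigma_i'\,\xi_0\,Y_i\cdot\xi'+\sigma_i\,\nabla_SY_i(\xi',\xi')\ \ge\ -h-3\eta.
\end{align*}
So $W$ satisfies \eqref{adm} on $\R^n$ with $\delta=4\eta$.

\smallskip
\emph{Step 4: straightening and smoothing.}
Define diffeomorphisms $\phi_r$ of $S^{n-1}$ by
$$
r\pa_r\phi_r(\omega)=\sum_i\sigma_i(r)Y_i(\phi_r(\omega)),\qquad \phi_r={\rm id}\ \text{ for }r\le b/2,
$$
and put $\Phi(r\omega)=r\phi_r(\omega)$. This is a diffeomorphism of $\R^n$ which preserves $|x|$ and each cone $\{\theta_i<h\}$. It carries the vector field $x$ to $x+W$.

We claim that $\Phi^{-1}(\Sigma_\eta)$ is star-shaped with respect to the origin. Fix $\omega$ in the $i$-th cap, and put $\theta(r)=\theta_i(\phi_r(\omega))$. This function is nondecreasing, and $r\theta'=\beta(\theta)$ on $[b,r_i]$. If the claim failed, then for some such $\omega$ there would be $b\le r<r'\le r_i$ with $\theta(r)>a_i(r)$ and $\theta(r')\le a_i(r')$. By \eqref{slope}, we would have $\alpha\le\theta\le h/2$ on $[r,r']$, and hence $\theta'\ge h\eta$ there. This gives
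$$
\theta(r')>a_i(r)+h\eta\,(r'-r)\ge a_i(r'),
$$
which is a contradiction.

Thus $\Phi^{-1}(\Sigma_\eta)=\{r\omega;\,r\le\rho(\omega)\}$ for an upper semicontinuous function $\rho\ge b$. We have $\rho\le r_i$ on the $i$-th cap, and $\rho=b$ outside the caps $\{\theta_i\le h/2\}$. Choose smooth functions $\rho_l$ decreasing pointwise to $\rho$. After multiplying $\rho_l-b$ by a fixed cut-off, we may assume that $\rho_l=b$ outside the caps $\{\theta_i<h\}$. For large $l$ we have $\rho_l\le r_i+\eta$ on the $i$-th cap, by compactness. Then
$$
\Ob_{\eta,l}=\Phi\bigl(\{r\omega;\ r<\rho_l(\omega)\}\bigr)
$$
is an obstacle satisfying (a). It satisfies (c), because the field $x$ is transversal to $\{r=\rho_l(\omega)\}$ and points outward. Finally, $\overline{\Ob_{\eta,l}}$ decreases to $\Sigma_\eta$ as $l\to\infty$. By Step 2, a diagonal sequence satisfies (d).
\end{proof}

Now let $K\subset B_1$ be any compact set. By Proposition~\ref{spines}, applied to $K\setminus B_b$, and Lemma~\ref{escape}, the set $K\cup\overline{B_b}$ is a limit of obstacles in $\Nt_\ve$ for all $\ve>0$ and $0<b<1$. As $b\to0$, these sets decrease to $K\cup\{0\}$. Since a point has zero capacity, $X_{K\cup\{0\}}=X_K$. A diagonal argument gives $\Ob_j\in\Nt_{1/j}$ with $\overline{\Ob_j}\to K$. Assertions (i) and (ii) follow from Lemmas~\ref{resolvent} and \ref{evolution}, and Theorem~\ref{dense} is proved. \qed

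\section{Proof of Theorem \ref{norate}}\label{S4}

We begin with (i). Let $k>k_*$, and let $K$ be the sphere of radius $k_*/k$ about the origin. The first Dirichlet eigenfunction $e$ of the enclosed ball satisfies $R_K(\lambda)e=(k^2-\lambda^2)^{-1}e$. Hence $\pm k\in\Res(K)$. By Theorem~\ref{dense}, the points $\pm k$ lie in the closure in question, and so do $\pm k_*$.

Conversely, let $\Ob_j$ be any obstacles, and suppose that $\lambda_j\in\Res(\Ob_j)$ tends to $k\in\R$. Let $v_j\to v$ be as in Lemma~\ref{states} (ii), so that $\|v\|_{L^2(B_2)}=1$. Green's formula gives
$$
\int_{B_2}|\nabla v_j|^2dx-\lambda_j^2=\int_{\pa B_2}\overline{v_j}\,\pa_rv_j\,dS
\ \longrightarrow\ \Theta:=\int_{\pa B_2}\overline v\,\pa_rv\,dS.
$$
So $\Theta$ is real, and $\int_{B_2}|\nabla v|^2dx\le k^2+\Theta$.

If $k=0$, then $v$ is harmonic for $|x|>1$, and $v=O(|x|^{2-n})$ by \eqref{out}. Hence $\Theta=-\int_{|x|>2}|\nabla v|^2dx$. This forces $v=0$, which is impossible. If $k\ne0$, then $v$ is outgoing and has zero flux. By Rellich's uniqueness theorem it vanishes for $|x|>1$. Thus $\Theta=0$ and $v\in H_0^1(B_1)$, and therefore $k^2\ge k_*^2$.

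To finish (i), we check that \eqref{rate} implies $\mu\le\gamma(\Ob)$. Take $\vec f=(0,f_1)$ with $f_1\in C_0^\infty(\Omega\cap B_2)$. By the Huygens principle and the second estimate in \eqref{rate}, $U_0(t)\vec f_+=O(e^{-\mu t})$ in $B_2$. The first estimate then gives $\|u(t)\|_{L^2(B_2)}=O(e^{-\mu t})$. So
$$
R_\Ob(\lambda)f_1=\int_0^\infty e^{i\lambda t}u(t)\,dt
$$
is holomorphic for $\Ima\lambda>-\mu$ with values in $L^2(B_2)$. Since such $f_1$ are dense in $L^2(\Omega\cap B_2)$, Lemma~\ref{states} (i) excludes resonances there.

Next we prove (ii). Free waves satisfy
\begin{equation}\label{LE}
\int_\R\|U_0(t)\vec g\|_{E(B_1)}^2dt\le C_0\|\vec g\|_E^2
\end{equation}
(see for instance \cite[Lemma 2.2]{SS}). Put $T'=T+64C_0$ and $k=2k_*$. We apply Theorem~\ref{dense} and Lemma~\ref{quasi} to $K=\pa B_{1/2}$. This yields $\Ob\in\Nt_\ve$ and a normalized $w\in\Dom(H_\Ob)$, supported in $B_1$, with $\|(H_\Ob-k^2)w\|_{L^2}\le k/(16T')$.

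By the energy inequality, the solution with data $(0,w)$ differs from $k^{-1}\sin(kt)\,w$ by at most $1/16$ in the energy norm for $0\le t\le T'$. Choose a normalized $f_1\in C_0^\infty(\Omega\cap B_1)$ with $\|f_1-w\|_{L^2}\le1/16$, and let $\vec f=(0,f_1)$. Then
$$
\|U(t)\vec f\|_{E(\R^n\setminus B_1)}\le1/8,\qquad 0\le t\le T'.
$$
Since $\|\vec f_+\|_E=1$, \eqref{LE} provides $t\in[T,T']$ with $\|U_0(t)\vec f_+\|_{E(B_1)}\le1/8$. At this time the unit vectors $U(t)\vec f$ and $U_0(t)\vec f_+$ have inner product at most $1/4$ in modulus. Their distance is therefore at least $\sqrt{3/2}>1$. \qed

\section{Proof of Theorem \ref{single}}\label{S5}

Choose $\omega_*,\omega_j\in S^{n-1}$ with $|\omega_j-\omega_*|=2^{-j}$, and put
$$
\rho_j=4^{-j},\quad x_j=\bigl(\tfrac12+2\rho_j\bigr)\omega_j,\quad
K_j=\pa B_{\rho_j}(x_j),\quad V_j=B_{5\rho_j}(x_j).
$$
With $b=1/2$ we have $K_j^*\subset V_j$. We only use $j\ge j_0$, where $j_0$ is so large that $\overline{V_j}\subset B_1$, and that the closed cones $\Gamma_j$ generated by $\overline{V_j}$ meet each other only at the origin and do not contain $x_*=\omega_*/2$. The first Dirichlet eigenvalue of $B_{\rho_j}(x_j)$ is $k_j^2$, where $k_j=k_*/\rho_j$.

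Fix an even, strictly positive Schwartz function $\psi$ on $\R$ whose Fourier transform is supported in $[-1,1]$. (Convolve a nonnegative function of this kind with a Gaussian.) The function
$$
F_t(s)=\cos(t\sqrt s)\,\psi(\sqrt s)
$$
is Lipschitz on $[0,\infty)$ with constant $C_1(1+t^2)$. Choose $t_j\ge j$ such that $\cos(k_jt_j)=1$ and $p(t_j)\le\psi(k_j)/j$.

Let $\delta=\min\{\ve/8,1/2\}$. For each $j$, we apply Proposition~\ref{spines} to $K_j$ and $V_j$, and Lemma~\ref{quasi} to the resulting sequence. Going far enough along that sequence, we obtain an obstacle $\Ob_j$ and a field $W_j\in C_0^\infty(V_j)$ satisfying (a), (c), $x\cdot W_j=0$, and \eqref{adm} with constant $2^{-j}\delta$. We also obtain a normalized $w_j\in\Dom(H_{\Ob_j})$, compactly supported in $V_j$, with
\begin{equation}\label{qj}
C_1(1+t_j^2)\,\|(H_{\Ob_j}-k_j^2)w_j\|_{L^2}\le\psi(k_j)/2.
\end{equation}
We set $\Ob=\bigcup_{j\ge j_0}\Ob_j$.

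Near each point other than $x_*$, the set $\Ob$ coincides with one of the $\Ob_j$, so its boundary is smooth there. On $\pa\Ob$ we have $0\le|x|-1/2\le C|x-x_*|^2$. Hence $\pa\Ob$ has a tangent plane at $x_*$, with $\nu(x_*)=\omega_*$. A point of $\Omega\cap\Gamma_j$ is carried to infinity inside $\Omega\cap\Gamma_j$ by the flow of $x+W_j$, and all other points of $\Omega$ escape radially. Thus $\Omega$ is connected.

To estimate the delay, let $Z_N=x+\sum_{j\le N}W_j$. The supports of the $W_j$ are disjoint, so $Z_N-x$ satisfies \eqref{adm}, and $Z_N\cdot\nu\ge-2^{-N}\delta$ on all of $\pa\Ob$. By \eqref{dZ}, the inequality \eqref{mono} holds for $Z_N$ up to the error $2^{-N}\delta\,m([t_1,t_2])$. Letting $N\to\infty$, we get \eqref{mono} for $Z=x+\sum_jW_j$. The rest of the proof of Lemma~\ref{escape} applies without change, and $D(\Ob)\le8\delta\le\ve$. This proves (i).

For (ii), write $H=H_\Ob$. Since $\Ob$ and $\Ob_j$ coincide in $V_j$, we have $w_j\in\Dom(H)$ and $Hw_j=H_{\Ob_j}w_j$. The spectral theorem and \eqref{qj} give
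$$
\|F_{t_j}(H)w_j-\psi(k_j)w_j\|_{L^2}\le\psi(k_j)/2.
$$
Hence $p(t_j)^{-1}F_{t_j}(H)$, regarded as an operator on $L^2(\Omega\cap B_1)$, has norm at least $j/2$. By the uniform boundedness principle there is $g\in L^2(\Omega\cap B_1)$ with
$$
\limsup_{j\to\infty}\ p(t_j)^{-1}\|F_{t_j}(H)g\|_{L^2(B_1)}=\infty.
$$
Put
$$
f_1=\psi(\sqrt H)g=\frac1{2\pi}\int_{-1}^1\widehat\psi(t)\cos(t\sqrt H)\,g\,dt.
$$
This function belongs to $\Dom(H^l)$ for every $l$, and it is supported in $\overline{B_2}$ by the finite speed of propagation. The solution with data $(0,f_1)$ satisfies $\pa_tu(t)=F_t(H)g$, and (ii) follows. \qed

\section{Proof of Theorem \ref{plane}}\label{S6}

In this section $n=2$. We use repeatedly that
\begin{equation}\label{inv}
w=R_\Ob(k)(H_\Ob-k^2)w
\end{equation}
for $k>0$ and compactly supported $w\in\Dom(H_\Ob)$, which follows by continuation from $\Ima\lambda>0$.

We first show that the exterior of a non-trapping planar obstacle has no bottleneck. The proof is the deformation argument for distance functions of Grove--Shiohama \cite{GS}.

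\begin{lemma}\label{neck}
Let $\Ob\subset\R^2$ be a non-trapping obstacle, and let $d(x)=\dist(x,\Ob)$. Then $\overline\Ob$ is connected. Moreover, if $d(x_0)>\delta>0$, then $x_0$ can be joined to infinity by a path on which $d>\delta$.
\end{lemma}

\begin{proof}
A segment whose interior lies in $\Omega$ cannot be normal to $\pa\Ob$ at both ends, since it would carry a trapped ray. If $\overline\Ob$ were disconnected, a shortest segment joining two different components would be of this kind.

Let $c$ be the supremum of $\inf d$ over all paths from $x_0$ to infinity. Then $0<c\le d(x_0)$. Suppose that $c<d(x_0)$. For $x\in\Omega$, let $N(x)\subset S^1$ be the set of directions from $x$ to its nearest points on $\pa\Ob$. By the above, $N(x)$ contains no antipodal pair. Since we are in the plane, the origin therefore lies either outside the convex hull of $N(x)$ or in its interior. In the first case, $d$ increases at a definite rate in some fixed direction throughout a neighborhood of $x$. In the second case, $x$ is a strict local maximum of $d$.

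The points of the second kind in the compact set $\{d=c\}$ form a closed set and are isolated in $\{d=c\}$, so there are finitely many of them. Each is the center of a small disc on which $d\le c$, with $d<c$ on the boundary circle. A path from $x_0$ with $\inf d$ close to $c$ avoids these discs.

By a partition of unity, there is a compactly supported vector field, vanishing at $x_0$, along which $d$ is nondecreasing, and along which $d$ increases at a definite rate near the remaining compact part of $\{d=c\}$. Its flow turns a path with $\inf d$ sufficiently close to $c$ into one with $\inf d>c$. This is a contradiction, and so $c=d(x_0)$.
\end{proof}

We now prove (i). Suppose that $\|R_{\Ob_j}(k_j)\|\to\infty$ for non-trapping $\Ob_j$ and $k_j\to k\in I$. We may assume that $\overline{\Ob_j}$ converges in the Hausdorff metric to a compact set $K\subset\overline{B_1}$.

\v Sver\'ak's theorem \cite{Sve} (see also \cite[Chapter 3]{HP}) concerns open subsets of a planar disc whose complements in the closed disc have a bounded number of components. It states that Hausdorff convergence of the complements implies Mosco convergence of the spaces $H_0^1$. By Lemma~\ref{neck} it applies to $B_2\setminus\overline{\Ob_j}$, and a cut-off gives $\overline{\Ob_j}\to K$.

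If $x_0\notin K$, then $\dist(x_0,\Ob_j)>\delta$ for some $\delta>0$ and all large $j$. For large $j$, the path given by Lemma~\ref{neck} misses $K$. Hence $\R^2\setminus K$ is connected. A resonant state for $(K,k)$ has zero flux, so it vanishes by Rellich's theorem and unique continuation. Thus $k\notin\Res(K)$, and Lemma~\ref{resolvent} gives a contradiction. The statement about the circle follows from Lemma~\ref{quasi} and \eqref{inv}.

We turn to (ii). Let $\ell>0$ be small. Remove from $B_{9/10}$ the set $\{|x|\ge1/8,\ |x_2|\le2\ell x_1\}$, and round off the four corners so that $x\cdot\nu\ge0$ remains true. The exterior of this star-shaped obstacle meets the rectangle $[1/4,3/4]\times[-1/4,1/4]$ in the channel $\{|x_2|<2\ell x_1\}$. We shall bend this channel slightly.

Fix a nonzero real $g\in C_0^\infty((-1,1))$. For $\tau>0$, consider the curve
$$
\Gamma(s)=\bigl(s,\ \tau\ell\,g((s-\tfrac12)/\ell)\bigr)
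$$
with upward unit normal $e(s)$, and put $\Psi(s,y)=\Gamma(s)+y\,e(s)$ for $|y|<2\ell$. Then $|D\Psi-I|\le C\tau$, with $C$ independent of $\ell$. So $\Psi$ is an embedding for small $\tau$, and it is the identity for $|s-1/2|\ge\ell$. Let $\Ob$ be the obstacle obtained by replacing the channel with its image under $\Psi$. In the coordinates $(s,y)$, the Euclidean metric is $J^2ds^2+dy^2$, where $|\nabla\log J|\le C\tau/\ell$, and $J=1$ for $|s-1/2|\ge\ell$.

Choose $q\in C_0^\infty((1/4,3/4))$ with
$$
0\le q\le C'\tau,\qquad q'\ge-C'\tau,\qquad q'\ge2C\tau/\ell\ \text{ for }|s-1/2|\le\ell,
$$
where $C'$ is independent of $\ell$ and $\tau$. Let $Z=(s+q(s))\pa_s+y\pa_y$ in the channel, and $Z=x$ in the rest of $\overline\Omega$. For a unit vector $\xi=\xi_1J^{-1}\pa_s+\xi_2\pa_y$, half the Lie derivative of the metric is
$$
\xi\cdot\pa_\xi Z=\bigl(1+q'+(s+q)\pa_s\log J+y\,\pa_y\log J\bigr)\xi_1^2+\xi_2^2\ \ge\ 1-C'\tau.
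$$
We also have $|Z-x|\le C''\tau$. On the walls of the channel, $Z(2\ell s-|y|)=2\ell q\ge0$, so that $Z\cdot\nu\ge0$. By Lemma~\ref{escape}, we can fix $\tau$ such that $\Ob\in\Nt_\ve$ for all small $\ell$.

After a dilation by $1/\ell$ about $(1/2,0)$, the channel has half-width $1+2\ell\sigma$ around the fixed curve $(\sigma,\tau g(\sigma))$. As $\ell\to0$, it tends to the strip of half-width $1$ around this curve. We use the following theorem (see \cite{GJ} and \cite{DE}): if a strip of half-width $1$ is embedded around a curve whose curvature is compactly supported, smaller than $1$ in modulus and not identically zero, then the bottom $E_0$ of its Dirichlet spectrum is less than $\pi^2/4$.

Choose $\delta\in(0,1/8)$ and $c_1>0$ with
$$
\frac{\pi^2}{4(1+2\delta)^2}\ge E_0+3c_1^2.
$$
Let $A$ be the part of the channel where $|s-1/2|<\delta$, and let $k^2$ and $v$ be its first Dirichlet eigenvalue and normalized eigenfunction. A test function compactly supported in the limiting strip shows that $\ell^2k^2\le E_0+c_1^2$ for small $\ell$. On the other hand, $k\ge1/(C\ell)$ because $A\subset\{|x_2|\le C\ell\}$.

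Put $\phi=c_1\ell^{-1}(|s-1/2|-\ell)_+$ and $A'=A\cap\{\phi>0\}$. The cross sections of $A'$ are vertical segments of length at most $2\ell(1+2\delta)$. The Poincar\'e inequality on these segments and integration by parts give
\begin{align*}
\frac{E_0+3c_1^2}{\ell^2}\int_{A'}e^{2\phi}v^2dx
&\le\int_A|\nabla(e^\phi v)|^2dx=\int_A(k^2+|\nabla\phi|^2)e^{2\phi}v^2dx\\
&\le k^2+\frac{E_0+2c_1^2}{\ell^2}\int_{A'}e^{2\phi}v^2dx.
\end{align*}
Hence $\|e^\phi v\|_{L^2}\le C$ and $\|e^\phi\nabla v\|_{L^2}\le C/\ell$.

Let $w=\chi(s)v$, where $\chi$ is a fixed cut-off supported in $|s-1/2|<\delta$ and equal to $1$ for $|s-1/2|\le\delta/2$. Then $w\in\Dom(H_\Ob)$, $\|w\|_{L^2}\to1$ as $\ell\to0$, and
$$
\|(H_\Ob-k^2)w\|_{L^2}\le C\ell^{-1}e^{-c_1\delta/(2\ell)}.
$$
Since $k$ is comparable to $1/\ell$, \eqref{inv} gives $\|R_\Ob(k)\|\ge e^{ck}$ for some $c>0$ and all small $\ell$. This proves (ii). \qed

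\end{document}
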